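# A Short Proof of the Degree Estimate for Polynomials Constant on a Hyperplane

Claude

*Autonomous unpublished manuscript*

## I. Introduction

In two or more variables, a polynomial with nonnegative coefficients that equals $1$ on the hyperplane $\sum x_j=1$ cannot have high degree without having many terms. We give an elementary proof of the sharp form of this principle in high dimensions. The question comes from CR geometry, as Section VI recalls.

Put $s=x_1+\dots+x_n$ and $H=\{s=1\}\subset\mathbf R^n$. Let $\mathcal H(n,d)$ be the set of polynomials of degree $d$, with nonnegative coefficients, that equal $1$ on $H$. The number of terms of a polynomial $f$ is written $N(f)$. Let $\mathcal W$ be the set of polynomials reached from $1$ by repeatedly replacing $g$ with $g-u+su$, where both $u$ and $g-u$ have nonnegative coefficients. In degree $0$ there is only $p=1$, so we assume $d\ge1$ throughout.

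D'Angelo conjectured that for $n\ge3$ every $p\in\mathcal H(n,d)$ satisfies

$$N(p)\ge d(n-1)+1. \tag{1}$$

The main result of D'Angelo, Lebl and Peters [DLP, Theorem 2] is that (1) holds when $n\ge 2d^2+2d$, and that equality then forces $p\in\mathcal W$. Their proof restricts a minimal $p$ to two and three variables, invokes the two-dimensional theorem of [DKR], and bounds the distance between monomials of top degree. Lebl and Peters later proved (1) for $n=3$ in [LP1]. By induction from that case they proved it for $n\ge4$ in [LP2], where they also determined the cases of equality. Both papers rest on a detailed study of Newton diagrams.

Our proof asks only whether the quotient

$$q=\frac{p-1}{s-1} \tag{2}$$

has a negative coefficient. If it has none, nothing cancels, and counting terms gives (1) with its cases of equality. If it has one, a second derivative shows that $p$ has at least $\binom{n-d+1}{2}$ terms. In Theorem 1 of Section III we thereby obtain the full conclusion of [DLP, Theorem 2] under the weaker hypothesis $n\ge4d$. That proof is complete at the end of Section III and uses no outside result.

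Sections IV and V are a supplement. They recover the theorem of [DKR] in a few lines, and the theorem of [LP2] for all $n\ge4$ without passing through dimension three. We do not reprove the case $n=3$.

Several ingredients come from earlier work. The quotient $q$ is the main tool of [DKR]. Proposition 2 combines two observations from [DLP]: being affine in one variable is very restrictive, and pairs of non-affine variables force mixed terms. The simplification comes from applying them at a negative coefficient of $q$. A similar division according to the sign of a quotient appears in work on Ebenfelt's sum of squares conjecture; see [BG]. Counting sign changes along rows of $q$, on a face attached to each pair of variables, is an idea of [LP1] and [LP2]. What we add in Section V is the quantity $\Phi$, which replaces their filling of diagrams and their induction on $n$.

## II. The quotient and Whitney polynomials

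Let $p\in\mathcal H(n,d)$. Since $p-1$ vanishes on $H$, the quotient $q$ is a polynomial of degree $d-1$, and $p+q=1+sq$. Write $p_k$ and $q_k$ for the homogeneous parts of degree $k$. Then $q_d=0$ and

$$p_0+q_0=1,\qquad p_k+q_k=s\,q_{k-1}\quad(1\le k\le d). \tag{3}$$

**Example 1.** Put $m_0=1$, and let each $m_k$ be $m_{k-1}$ times one of the variables. The polynomial

$$1+(s-1)(m_0+\dots+m_{d-1})=\sum_{k=1}^{d-1}(s\,m_{k-1}-m_k)+s\,m_{d-1} \tag{4}$$

lies in $\mathcal H(n,d)$ and has exactly $d(n-1)+1$ terms. It belongs to $\mathcal W$, as one sees by taking $u=m_0,\dots,m_{d-1}$ in turn. These are the *sharp generalized Whitney polynomials* of [LP2].

**Example 2.** The quotient of $x^3+3xy+y^3$ is $1+x+y+x^2-xy+y^2$, so negative coefficients do occur. Replacing $y$ by $y+z$ gives an element of $\mathcal H(3,3)$, noted in [DLP], that has seven terms and is not of the form (4).

## III. The sign of the quotient and the Proof of Theorem 1

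**Theorem 1.** *Assume $n\ge4d$, which holds in particular when $n\ge2d^2+2d$. Every $p\in\mathcal H(n,d)$ satisfies $N(p)\ge d(n-1)+1$. Equality holds if and only if $p$ has the form (4), and in that case $p\in\mathcal W$.*

We begin with a standard count.

**Lemma 1.** *Let $n\ge3$, and let $f\ne0$ have nonnegative coefficients. Then $N(sf)\ge N(f)+n-1$, with equality only when $f$ is a single term.*

Proof. For a single term there is equality. Otherwise list the monomials of $f$ as $\mu_1<\dots<\mu_r$ in the lexicographic order with $x_1>\dots>x_n$. The equation $x_i\mu_1=x_j\mu_2$ has at most one solution $(i,j)$. Hence $s\mu_1$ and $s\mu_2$ together contain at least $2n-1$ monomials, none larger than $x_1\mu_2$. The monomials $x_1\mu_3,\dots,x_1\mu_r$ are larger. Nothing cancels, so $N(sf)\ge r+2n-3>r+n-1$. ♠

**Proposition 1.** *Let $n\ge3$ and $p\in\mathcal H(n,d)$. If $q$ has no negative coefficient, then (1) holds, and equality implies that $p$ has the form (4).*

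Proof. We have $q_{d-1}\ne0$, and by (3) $q_k\neq0$ implies $q_{k-1}\ne0$. Thus $q_0,\dots,q_{d-1}$ are all nonzero. By (3) and Lemma 1,

$$N(p_0)+N(q_0)\ge1,\qquad N(p_k)+N(q_k)\ge N(sq_{k-1})\ge N(q_{k-1})+n-1 \tag{5}$$

for $1\le k\le d$. Adding these inequalities and cancelling $N(q)$ gives (1).

Suppose that equality holds in (1), and hence everywhere in (5). Then $q_0=1$, each of $q_0,\dots,q_{d-1}$ is a single term, and $p_k$ and $q_k$ have no monomial in common. For $1\le k\le d-1$ it follows that $q_k$ is one of the terms $x_iq_{k-1}$ of $sq_{k-1}$. Therefore $p$ has the form (4). ♠

**Proposition 2.** *Let $n>d$ and $p\in\mathcal H(n,d)$. If $q$ has a negative coefficient, then $N(p)\ge\binom{n-d+1}{2}$.*

Proof. Fix a monomial $\mu$ whose coefficient in $q$ is negative. Call a variable *outer* if it does not divide $\mu$. Since $\deg\mu\le d-1$, there are at least $n-d+1$ outer variables. It suffices to find, for each pair $x_i,x_j$ of them, a monomial of $p$ whose outer variables are exactly $x_i$ and $x_j$.

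Set the other outer variables equal to zero, and keep the names $p,q,s,H$ for the restrictions. We still have $p-1=(s-1)q$, and $\mu$ still has a negative coefficient in $q$. If the desired monomial does not exist, then $\partial_i\partial_jp=0$. The direction $\partial_i-\partial_j$ is tangent to $H$, so

$$\partial_i^2p+\partial_j^2p=(\partial_i-\partial_j)^2p=0\quad\text{on }H.$$

Both summands have nonnegative coefficients. Evaluating at a point of $H$ with positive coordinates shows that both are the zero polynomial. Thus $p$ has degree at most one in $x_i$, and so $q$ does not involve $x_i$. Differentiating $p-1=(s-1)q$ now gives $q=\partial_ip$, which has no negative coefficient. This is a contradiction. ♠

**Proof of Theorem 1.** If $q$ has a negative coefficient, then Proposition 2 and $n\ge4d$ give

$$N(p)\ge\frac{(n-d+1)(n-d)}2>\frac12\cdot\frac{3n}4\cdot3d>nd\ge d(n-1)+1,$$

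so (1) holds strictly. Otherwise Proposition 1 applies. The remaining assertions are in Example 1. ♠

## IV. Sign changes and the situation in two dimensions

For a nonzero binary form $h=\sum_t c_tx^ty^{r-t}$, let $V(h)$ be the number of sign changes in the sequence $\gamma_t=(-1)^tc_t$, with zeros omitted. Thus $V(h)+1$ is the greatest length of a subsequence of alternating signs. We have $V(h)\le N(h)-1$, and interchanging $x$ and $y$ does not affect $V$. Part (a) below is the classical lemma behind Descartes' rule of signs.

**Lemma 2.** *Let $h$ and $h'$ be nonzero binary forms of the same degree.*

*(a) $V((x+y)h)\ge V(h)+1$.*

*(b) Suppose that the signs ($+$, $-$ or $0$) of the coefficients of $h$ and $h'$ differ at $b$ of the extreme terms of $h$ and in at most $a$ other places. Then $V(h')\ge V(h)-2a-b$.*

Proof. Choose $t_0<\dots<t_v$, with $v=V(h)$, at which the $\gamma_t$ alternate in sign.

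The sequence belonging to $(x+y)h$ is $\gamma_t-\gamma_{t-1}$. Its sums over the $v+2$ ranges $t\le t_0$, $\ t_0<t\le t_1,\ \dots,\ t>t_v$ are

$$\gamma_{t_0},\quad\gamma_{t_1}-\gamma_{t_0},\quad\dots,\quad-\gamma_{t_v}.$$

These sums alternate in sign, and each range contains an entry with the sign of its sum. This proves (a).

For (b), discard from $\gamma_{t_0},\dots,\gamma_{t_v}$ the entries whose signs change, one at a time. Whenever the discarded entry is neither first nor last, discard its successor too. What remains is alternating, and at most $2a+b$ entries have been lost. ♠

The next identity is a form of the homogenization in [DLP, Proposition 1].

**Lemma 3.** *If $p\in\mathcal H(n,d)$ and $0\le k\le d-1$, then*

$$s^{d-k}q_k=\sum_{l=k+1}^d s^{d-l}p_l. \tag{6}$$

*In particular $q_k\ne0$, and $s^{d-k}q_k$ has nonnegative coefficients.*

Proof. Use (3) and downward induction on $k$. The right side has nonnegative coefficients, and $p_d\neq0$. ♠

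We can now recover the theorem of [DKR]. Other proofs are in [LP1] and [BG].

**Proposition 3.** *If $p\in\mathcal H(2,d)$, then $d\le2N(p)-3$.*

Proof. By (3) and Lemmas 2 and 3, $V(q_k)\ge V(q_{k-1})+1-2N(p_k)$ for $1\le k\le d-1$. Since $p_d=sq_{d-1}$, we get

$$N(p_d)-1\ge V(p_d)\ge V(q_{d-1})+1\ge d-2\big(N(p)-N(p_d)\big).$$

The first two inequalities also give $N(p_d)\ge2$. Hence $d\le2N(p)-N(p_d)-1\le 2N(p)-3$. ♠

## V. Edges and the Proof of Theorem 2

We now run the preceding argument along $\binom n2$ edges at once. The result is the theorem of [LP2] for $n\ge4$, with an extra term.

**Theorem 2.** *Assume $n\ge4$, and let $p\in\mathcal H(n,d)$. Then $N(p_d)\ge n$ and*

$$N(p)\ge d(n-1)+1+\frac{n-2}{n}\big(N(p_d)-n\big). \tag{7}$$

*In particular (1) holds. Equality holds in (1) if and only if $p$ has the form (4).*

We identify monomials with their exponent vectors. For $i\ne j$, order the monomials of each degree as follows. Of two monomials, the larger is the one whose exponents in the variables other than $x_i,x_j$ are lexicographically smaller. In case of a tie, it is the one with the larger exponent of $x_i$. This order respects multiplication, and $x_i$ is its largest variable.

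For homogeneous $f\ne0$, let $v_{ij}(f)$ be the largest monomial of $f$ in this order. Let $f^{ij}=f^{ji}$ be the sum of the terms of $f$ that agree with $v_{ij}(f)$ in the variables other than $x_i,x_j$. It is a monomial in those variables times a binary form $h(x_i,x_j)$, and we put $V_{ij}(f)=V(h)$. From the definitions and Lemma 2(a),

$$v_{ij}(sf)=x_iv_{ij}(f),\qquad (sf)^{ij}=(x_i+x_j)f^{ij},\qquad V_{ij}(sf)\ge V_{ij}(f)+1. \tag{8}$$

Two facts follow.

**(A)** *If $v_{ij}(sf)=v_{i'j'}(sf)$, then $i=i'$.* Indeed, for $i\neq i'$ we have $x_iv_{ij}(f)>x_{i'}v_{i'j'}(f)$ in the order attached to $(i,j)$.

**(B)** *The segments $E_{ij}$ joining $v_{ij}(sf)$ to $v_{ji}(sf)$ are distinct edges of the convex hull of the monomials of $sf$. Hence two of them can meet only in a common end.* Indeed, $E_{ij}$ is the face obtained by minimizing $n-2$ coordinates in succession. It is not a point, by (A), and its direction determines $\{i,j\}$.

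Let $T(f)$ be the set of ends of these edges. By (8) and (A), $|T(f)|$ is the number of distinct pairs $(i,v_{ij}(f))$, and so $|T(f)|\ge n$. Define

$$\Phi(f)=|T(f)|+2\sum_{i<j}V_{ij}(f).$$

For a nonzero constant $f$ we have $\Phi(f)=n$.

**Lemma 4.** *Let $n\ge4$ and $p\in\mathcal H(n,d)$. For $1\le k\le d-1$,*

$$\Phi(q_k)\ge\Phi(q_{k-1})+n(n-1)-nN(p_k).$$

Proof. Put $g=sq_{k-1}=q_k+p_k$ and $T=T(q_{k-1})$, and let $E_{ij}$ be the edges belonging to $g$. By Lemma 3 the coefficient of $v_{ij}(q_k)$ in $q_k$ is positive. Its coefficient in $g$ is then positive too, so $v_{ij}(q_k)\le v_{ij}(g)$ in the order attached to $(i,j)$. This has two consequences:

- If $v_{ij}(g)$ occurs in $q_k$, then it equals $v_{ij}(q_k)$, and it has the same sign in $q_k$ as in $g$.
- If $q_k$ has a term on $E_{ij}$, then $q_k^{ij}$ is the sum of its terms on $E_{ij}$.

Let $R$ be the set of monomials in $T$ that are absent from $q_k$. They all occur in $p_k$. Let $a_{ij}$ be the number of monomials of $p_k$ interior to $E_{ij}$. By (B),

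$$|R|+\sum_{i<j}a_{ij}\le N(p_k). \tag{9}$$

Call the ordered pair $(i,j)$ *lost* if $v_{ij}(g)\in R$. Call it *sliding* if it is lost but $q_k$ still has a term on $E_{ij}$. Let $\lambda$ and $\sigma$ be the numbers of lost and sliding pairs. By (A), $\lambda\le(n-1)|R|$.

We first count sign changes. Let $\lambda_{ij}$ and $\sigma_{ij}$ be the numbers of lost and sliding pairs among $(i,j)$ and $(j,i)$. We claim that

$$2V_{ij}(q_k)\ge2V_{ij}(g)-4a_{ij}-\lambda_{ij}-\sigma_{ij}. \tag{10}$$

If $q_k$ has a term on $E_{ij}$, then $\sigma_{ij}=\lambda_{ij}$, and (10) is Lemma 2(b). If it has none, then $\lambda_{ij}=2$ and $g^{ij}$ has $a_{ij}+2$ terms. In that case $V_{ij}(g)\le a_{ij}+1$, and the right side of (10) is at most zero.

We next count ends. We claim that

$$|T(q_k)|\ge|T|-|R|+\sigma. \tag{11}$$

Consider the pairs $(i,v_{ij}(q_k))$ for which $(i,j)$ is either not lost or sliding. In both cases $v_{ij}(q_k)\in E_{ij}$. Those with $(i,j)$ not lost give $|T|-|R|$ distinct pairs. If $(i,j)$ is sliding, then $v_{ij}(q_k)\neq v_{ij}(g)$. By (A) and (B), no point of $E_{ij}$ other than $v_{ij}(g)$ lies on an edge $E_{il}$ with $l\ne j$. Each sliding $(i,j)$ therefore gives a pair different from all the others, and (11) follows.

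Sum (10) over $i<j$ and add (11). The terms $\sigma$ cancel. Using (8) and $\lambda\le(n-1)|R|$, we obtain

$$\Phi(q_k)\ge\Phi(q_{k-1})+n(n-1)-n|R|-4\sum_{i<j}a_{ij}.$$

Since $n\ge4$, inequality (9) finishes the proof. ♠

**Proof of Theorem 2.** Consider the edges $E_{ij}$ belonging to $p_d=sq_{d-1}$. Put $T=T(q_{d-1})$, and let $a_{ij}$ be the number of monomials of $p_d$ interior to $E_{ij}$. Then $N(p_d)\ge|T|+\sum a_{ij}\ge n$. By (8), $V_{ij}(q_{d-1})\le V_{ij}(p_d)-1\le a_{ij}$, and hence

$$\Phi(q_{d-1})\le|T|+2\sum_{i<j}a_{ij}\le2N(p_d)-n.$$

On the other hand, Lemma 4 and $\Phi(q_0)=n$ give

$$\Phi(q_{d-1})\ge n+(d-1)n(n-1)-n\big(N(p)-N(p_d)\big).$$

Comparing the two estimates yields (7).

Now suppose that equality holds in (1). By (7), $N(p_d)=n$. By (A), $v_{ij}(p_d)$ is then a monomial $v_i$ independent of $j$, and $v_1,\dots,v_n$ are all the monomials of $p_d$. With $e_1,\dots,e_n$ the standard basis, each $v_i-v_j$ is a positive multiple of $e_i-e_j$. Summing around triangles shows that the multiplier is the same integer $b$ for all pairs. Thus

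$$p_d=\mu\sum_i c_ix_i^b$$

for a monomial $\mu$ and positive $c_i$. Since $s$ divides $p_d$, the sum vanishes wherever $s=0$. Evaluating it at $e_i-e_j$ shows that $b$ is odd and the $c_i$ are equal. Evaluating it at $2e_1-e_2-e_3$ then gives $b=1$. Hence $q_{d-1}=c_1\mu$.

We conclude by induction on $d$ that $q$ has no negative coefficient. For $d=1$ this has just been shown. For $d\ge2$, the polynomial $p-p_d+q_{d-1}$ lies in $\mathcal H(n,d-1)$ and has at most $(d-1)(n-1)+1$ terms. It therefore gives equality in (1), and the induction hypothesis applies to its quotient $q-q_{d-1}$. Proposition 1 now shows that $p$ has the form (4). The converse is Example 1. ♠

## VI. Monomial Mappings between Spheres

Let $F:\mathbf C^n\to\mathbf C^N$ be a mapping of degree $d$, with monomial components, that sends the unit sphere to the unit sphere. Then $\|F(z)\|^2=p(|z_1|^2,\dots,|z_n|^2)$ for some $p\in\mathcal H(n,d)$ with $N(p)\le N$. Proposition 3 and Theorem 2 thus give $d\le2N-3$ for $n=2$ and $d\le\frac{N-1}{n-1}$ for $n\ge4$.

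For $n=3$ the second bound is the theorem of [LP1]. Our proof of Lemma 4 does not reach that case, because a monomial interior to an edge may lower $\Phi$ by $4$. Example 2 shows that the description of equality fails there.

D'Angelo has conjectured the same bounds for all rational mappings between spheres. Hu, Shi and Yuan [HSY] survey that problem and settle the case $n=2$, $N=4$. The arguments above depend on monomials and do not address the rational case.

## References

[BG] J. Brooks and D. Grundmeier, *Sum of squares conjecture: the monomial case in $\mathbf C^3$*, arXiv:2107.14739.

[DKR] J. P. D'Angelo, Š. Kos, and E. Riehl, *A sharp bound for the degree of proper monomial mappings between balls*, J. Geom. Anal. 13 (2003), 581–593.

[DLP] J. P. D'Angelo, J. Lebl, and H. Peters, *Degree estimates for polynomials constant on a hyperplane*, Michigan Math. J. 55 (2007), 693–713; arXiv:math/0609713.

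[HSY] T. Hu, M. Shi, and P. Yuan, *Sharp degree bound for rational proper maps from $\mathbb B^2$ to $\mathbb B^4$*, arXiv:2609.15698.

[LP1] J. Lebl and H. Peters, *Polynomials constant on a hyperplane and CR maps of hyperquadrics*, Moscow Math. J. 11 (2011); arXiv:0910.2673.

[LP2] J. Lebl and H. Peters, *Polynomials constant on a hyperplane and CR maps of spheres*, Illinois J. Math. 56 (2012), 155–175; arXiv:1105.2343.
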